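\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[Singular cohomology via deletion--contraction]{The Singular Cohomology of a Matroid via Deletion--Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

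\begin{document}

\begin{abstract}
We give a short proof of Binder's sharp vanishing theorem for the singular cohomology of a matroid, for the Bergman fan of an arbitrary order filter. One deletion--contraction argument cuts the toric variety into products of affine spaces and tori. The vanishing follows from the dimensions of the factors, and the top-weight cohomology counts the pieces that are tori. No commutative algebra, poset topology, or matroidal flips are needed.
\end{abstract}

\maketitle

\section{Introduction}

A loopless matroid $M$ determines a Bergman fan $\Sigma_M$ and a smooth toric variety $X_{\Sigma_M}$, whose Chow ring is the setting for the Hodge theory of Adiprasito, Huh, and Katz \cite{AHK}. This variety is usually not complete, and it then has cohomology outside the Chow ring. Binder \cite{binder} named $H^\bullet(X_{\Sigma_M})$ the \textit{singular cohomology ring} of $M$ and bounded the degrees and weights in which it is non-zero. His theorem covers all the fans $\Sigma_{M,\cP}$ that \cite{AHK} attaches to order filters $\cP$ of flats.

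Binder's proof translates cohomology into Tor groups of Stanley--Reisner rings \cite{franz,weber}. It treats the empty filter with Hochster's formula, Alexander duality, the homology of matroid complexes \cite{bjorner}, and a change of rings. It then adds flats one at a time, controlling each matroidal flip by a comparison of Mayer--Vietoris sequences and computations in Koszul homology. Later work \cite{binderUniform,binderVecchi} goes much further for uniform matroids, but we know of no other proof of the general theorem. For $\Sigma_M$ itself, one could combine the Tor description with the Cohen--Macaulay property of geometric lattices. The other fans need not be pure or shellable (Examples \ref{ex:edges} and \ref{ex:broom}).

\subsection{Main results}
We give a direct proof of the full statement \cite[Theorem 6.6]{binder}. Below, $\mu(M)$ is the M\"obius invariant, and coefficients are rational.

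\begin{mainthm}
Let $\cP$ be an order filter of proper, non-empty flats in a loopless matroid $M$ of rank $r\ge1$ with $n$ elements, and put $X=X_{\Sigma_{M,\cP}}$.
\begin{enumerate}
\item If $\Gr^W_jH^k(X)\neq0$, then $2k-2r+2\le j\le n-r+k$.
\item The cohomology of $X$ vanishes in degrees above $n+r-2$.
\item The largest weight in $H^\bullet(X)$ is $2n-2$. It occurs only in degree $n+r-2$, and $\dim\Gr^W_{2n-2}H^{n+r-2}(X)=\mu(M)$.
\end{enumerate}
\end{mainthm}

By Poincar\'e duality, the vanishing statements say that
\[
H_c^{\,n-r+m}(X)\text{ has weights between $m$ and $2m$, for every $m$.}
\]
A variety has this property as soon as a closed subvariety and its complement do, and $\CC^a\times(\CC^*)^b$ has it when $b\le n-r\le a+b$. We show by deletion--contraction that torus-invariant divisors cut $X$ into pieces of this form, exactly $\mu(M)$ of which are tori. That is the entire proof.

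The method has several precedents. Filtering a toric variety by intervals of cones is classical for complete shellable fans \cite[\S10]{danilov}, \cite[\S5.2]{fulton}. Our cuts form a decision tree, as in \cite{forman,jonsson}, and they relax the vertex decompositions of Provan and Billera \cite{PB}. For the empty filter, the intervals are close to Crapo's decomposition by basis activity \cite{crapo}; see also \cite{white}. Shellings and vertex decompositions are known for related pure complexes, namely the Bergman, augmented Bergman, and nested set complexes \cite{bjorner,bullock,CFL}. The flats at which we cut are those that govern the semi-small decomposition of the Chow ring \cite{BHMPW}. Finally, exact sequences that remove rays are used for uniform matroids in \cite{binderUniform,binderVecchi}. What we add is a condition on intervals that survives the failure of purity, holds for every order filter, and gives all parts of the theorem at once.

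\subsection{Outline}
Section \ref{section:background} fixes notation and lists the standard facts we use. Section \ref{section:centered} defines \textit{centered} families and bounds the weights of the toric variety of a centered fan. Section \ref{section:deletion} shows that $\Sigma_{M,\cP}$ is centered, and Section \ref{section:vanishing} deduces the theorem.

\section{Background and notation}\label{section:background}

\subsection{Matroids}
Our reference is \cite{oxley}. Throughout, $M$ is a loopless matroid of rank $r\ge1$ on a set $E$ of size $n$, with closure $\cl$ and rank function $\rk$. Parallel elements are allowed. We write $\overline{\cL}(M)$ for the poset of flats other than $\emptyset$ and $E$, and $S-e$ for $S\setminus\{e\}$. For a flat $G$, the contraction $M/G$ is loopless, and we identify its flats with the flats of $M$ containing $G$.

The \textbf{M\"obius invariant} $\mu(M)$ is the number of no-broken-circuit bases, or equivalently the value $T_M(1,0)$ of the Tutte polynomial. It is positive for loopless matroids and zero for matroids with a loop. For $e\in E$, the Tutte recursion \cite{BO} gives
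\begin{equation}\label{eq:mu}
\mu(M)=\begin{cases}
\mu(M/e)&\text{if $e$ is a coloop,}\\
\mu(M/e)+\mu(M\setminus e)&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Bergman fans of order filters}
Fix an order filter, that is, an upward-closed subset, $\cP\subseteq\overline{\cL}(M)$. Introduce a symbol $v_F$ for each $F\in\cP$.

\begin{definition}
The simplicial complex $\Delta(M,\cP)$ consists of the sets
\[
I\cup\{v_F:F\in\cF\},
\]
where $I\subseteq E$ satisfies $\cl(I)\notin\cP\cup\{E\}$, and $\cF\subseteq\cP$ is a chain of flats that all contain $I$. Both $I$ and $\cF$ may be empty. We abbreviate this face to $(I,\cF)$.
\end{definition}

Send $i\in E$ to the $i$th basis vector of $\ZZ^E/\ZZ(1,\dots,1)$, and send $v_F$ to the indicator vector of $F$. The faces of $\Delta(M,\cP)$ then span the cones of the \textbf{Bergman fan} $\Sigma_{M,\cP}$. This is a unimodular fan in a lattice of rank $n-1$, and recording each cone by its rays recovers $\Delta(M,\cP)$ \cite[\S\S2--3]{AHK}. The choice $\cP=\overline{\cL}(M)$ gives $\Sigma_M$.

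\subsection{Toric varieties}
Let $\Sigma$ be a unimodular fan in a lattice of rank $N$. We identify each cone with its set of rays. The smooth complex variety $X_\Sigma$ is the disjoint union of torus orbits $O(\alpha)$ for $\alpha\in\Sigma$. We need two facts \cite[Chapters 1 and 3]{CLS}.
\begin{itemize}
\item[(T1)] For a ray $v$, the union $D_v$ of the orbits $O(\alpha)$ with $v\in\alpha$ is closed.
\item[(T2)] For $\sigma\in\Sigma$, the orbits $O(\alpha)$ with $\alpha\subseteq\sigma$ form an open set isomorphic to $\CC^{\sigma}\times(\CC^*)^{N-|\sigma|}$. In it, $O(\alpha)$ is the locus where exactly the coordinates indexed by $\alpha$ vanish.
\end{itemize}

\subsection{Weights}
The groups $H^k(Y)$ and $H^k_c(Y)$ of a complex variety $Y$ carry Deligne's weight filtration $W$. The \textbf{weights} of such a group are the integers $j$ for which $\Gr_j^W$ is non-zero. We use three standard properties \cite{deligne}, \cite[Chapters 5 and 6]{PS}.
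\begin{itemize}
\item[(W1)] If $Z\subseteq Y$ is closed with complement $U$, then the long exact sequence
\[
\cdots\to H^k_c(U)\to H^k_c(Y)\to H^k_c(Z)\to H^{k+1}_c(U)\to\cdots
\]
respects $W$ and remains exact after applying $\Gr^W_j$.
\item[(W2)] By the K\"unneth formula, $\CC^a\times(\CC^*)^b$ has compactly supported cohomology only in the degrees $2a+b+i$ with $0\le i\le b$. The group in degree $2a+b+i$ has dimension $\binom bi$ and is pure of weight $2a+2i$.
\item[(W3)] If $Y$ is smooth and connected of dimension $N$, then $\Gr^W_jH^k(Y)$ is dual to $\Gr^W_{2N-j}H_c^{2N-k}(Y)$.
\end{itemize}

\section{Centered families and weights}\label{section:centered}

In this section, we state a combinatorial condition on a fan and read off its effect on cohomology. Matroids play no role yet.

A \textbf{family} is a finite collection of finite sets, whose elements we call vertices. For $\tau\subseteq\sigma$, the \textbf{interval} $[\tau,\sigma]$ is the family of all $\alpha$ with $\tau\subseteq\alpha\subseteq\sigma$. To \textbf{cut} a family at a vertex $v$ is to divide it into the members that contain $v$ and those that do not.

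\begin{definition}
A family $\cA$ is \textbf{$d$-centered} if a finite sequence of cuts, each applied to one of the parts obtained so far, divides it into parts that are empty or are intervals $[\tau,\sigma]$ with $|\tau|\le d\le|\sigma|$. We write $s(\cA)$ for the number of these intervals with $\tau=\sigma$.
\end{definition}

The number $s(\cA)$ does not depend on the cuts. Indeed, $\sum_{\alpha\in\cA}(-1)^{|\alpha|}=(-1)^ds(\cA)$, because an interval with $\tau\ne\sigma$ contributes zero to the sum.

\begin{example}\label{ex:edges}
Let $M$ have rank $2$ and parallel classes $12$ and $34$. Then $\Delta(M,\emptyset)$ consists of two disjoint edges, so it is not shellable. Cutting at $4$ and then at $3$ divides it into $[4,34]$, $[3,3]$, and $[\emptyset,12]$. Hence it is $1$-centered with $s=1$. Note that the top of an interval need not be a maximal face.
\end{example}

For families with disjoint vertex sets, the \textbf{join} is $\cA*\cB=\{\alpha\cup\beta:\alpha\in\cA,\ \beta\in\cB\}$.

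\begin{lem}\label{lem:join}
If $\cA$ is $d$-centered and $\cB$ is $d'$-centered, then $\cA*\cB$ is $(d+d')$-centered, and $s(\cA*\cB)=s(\cA)s(\cB)$.
\end{lem}

\begin{proof}
Make the cuts for $\cA$, and then make the cuts for $\cB$ in each resulting part. The non-empty parts are the joins $[\tau,\sigma]*[\tau',\sigma']=[\tau\cup\tau',\sigma\cup\sigma']$.
\end{proof}

The next proposition contains all the geometry we need.

\begin{prop}\label{prop:weights}
Let $\Sigma$ be a $d$-centered unimodular fan in a lattice of rank $N$, and put $t=N-d$. For every $m\in\ZZ$, each weight $w$ of $H_c^{t+m}(X_\Sigma)$ satisfies $m\le w\le 2m$. Moreover, $\dim H_c^t(X_\Sigma)=s(\Sigma)$.
\end{prop}

\begin{proof}
We prove both claims, with $s(\cA)$ in place of $s(\Sigma)$, for every $d$-centered family $\cA\subseteq\Sigma$ such that $Y=\bigcup_{\alpha\in\cA}O(\alpha)$ is locally closed. Note that the first claim forces $H_c^{t+m}(Y)=0$ for $m<0$. We induct on the number of cuts, and the empty family is trivial.

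Suppose that $\cA=[\tau,\sigma]$ with $|\tau|\le d\le|\sigma|$. By (T2),
\[
Y\cong\CC^a\times(\CC^*)^b,\qquad a=|\sigma|-|\tau|,\qquad b=N-|\sigma|,
\]
and the hypothesis on $d$ becomes $b\le t\le a+b$. If $t+m=2a+b+i$ is one of the degrees in (W2), then
\[
a+i\le m\le 2a+i.
\]
The weight $2a+2i$ therefore lies between $m$ and $2m$. Also, $m=0$ exactly when $a=i=0$. So $H^t_c(Y)$ has dimension $1$ if $\tau=\sigma$ and is zero otherwise.

Now suppose that the first cut is at the ray $v$. Its two parts correspond to the closed subvariety $Z=Y\cap D_v$ and its complement $U=Y\setminus Z$, and both satisfy the claims by induction. By (W1), every weight of $H_c^{t+m}(Y)$ is a weight of $H_c^{t+m}(U)$ or of $H_c^{t+m}(Z)$. This proves the first claim. For the second, consider
\[
0=H_c^{t-1}(Z)\to H^t_c(U)\to H^t_c(Y)\to H^t_c(Z)\to H^{t+1}_c(U).
\]
The last map is zero, since its source is pure of weight $0$ and its target has weights at least $1$. Thus $\dim H^t_c$ is additive under the cut, as is $s$.
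\end{proof}

\section{Deletion--contraction for Bergman fans}\label{section:deletion}

In this section, we show that Proposition \ref{prop:weights} applies to the Bergman fan of any order filter.

\begin{prop}\label{prop:centered}
The complex $\Delta=\Delta(M,\cP)$ is $(r-1)$-centered, and $s(\Delta)=\mu(M)$.
\end{prop}

\begin{proof}
We induct on $n$. If $n=1$, then $\Delta=[\emptyset,\emptyset]$ and $\mu(M)=1$. Let $n\ge2$. We first record what the inductive hypothesis says about the faces below and above a flat.

For a flat $F\ne E$, let $\Delta_{\le F}$ consist of the faces $(I,\cF)$ in which $I$ and all members of $\cF$ are contained in $F$. Since $\cP$ is upward-closed,
\[
\Delta_{\le F}=\begin{cases}
[\emptyset,F]&\text{if }F\notin\cP,\\
\Delta\bigl(M|F,\{H\in\cP:H\subsetneq F\}\bigr)*[\emptyset,\{v_F\}]&\text{if }F\in\cP.
\end{cases}
\]
In both cases $\Delta_{\le F}$ is $\rk(F)$-centered. In the first this is because $0\le\rk(F)\le|F|$, and in the second it follows from induction and Lemma \ref{lem:join}. Furthermore, $s(\Delta_{\le F})$ is $1$ for $F=\emptyset$ and $0$ otherwise.

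For $G\in\overline{\cL}(M)$, put
\[
\Delta_{>G}=\Delta\bigl(M/G,\{H\in\cP:H\supsetneq G\}\bigr).
\]
By induction, this is $(r-\rk(G)-1)$-centered with $s(\Delta_{>G})=\mu(M/G)$. If $G\in\cP$, then its filter contains every proper, non-empty flat of $M/G$. Its faces are then just the chains of flats strictly between $G$ and $E$.

Now fix $e\in E$. Call a flat $G$ \textbf{special} if $e\in G$ and $G-e$ is a flat. Then
\begin{equation}\label{eq:special}
\text{a flat $H$ that contains $e$ and lies in a special flat $G$ is special,}
\end{equation}
because $H-e=H\cap(G-e)$. Make a list consisting of $e$, followed by the vertices $v_G$ of the special flats $G\in\cP$ in order of weakly increasing rank. Cut $\Delta$ at each listed vertex in turn, always continuing with the part that avoids it. This sorts the faces by the first listed vertex they contain. We check that each part is $(r-1)$-centered.

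\medskip
\noindent\textbf{Faces containing $e$.}
Let $A=\cl(e)$. If $A\in\cP\cup\{E\}$, there are no such faces. Otherwise, this part is
\[
[\{e\},A]*\Delta_{>A}.
\]
Indeed, a set $I\ni e$ has the same closure as $A\cup I$. So the elements of $A-e$ may be included freely, and the conditions on $(I\setminus A,\cF)$ are the ones defining $\Delta_{>A}$. The two factors are $1$-centered and $(r-2)$-centered, so Lemma \ref{lem:join} applies. The value of $s$ is $\mu(M/e)$ if $A=\{e\}$, and $0$ otherwise.

\medskip
\noindent\textbf{Faces whose first listed vertex is $v_G$.}
By \eqref{eq:special}, a face $(I,\cF)$ with $G\in\cF$ has no earlier listed vertex if and only if $e$ lies neither in $I$ nor in any member of $\cF$ strictly below $G$. This part is therefore
\[
\Delta_{\le G-e}*[\{v_G\},\{v_G\}]*\Delta_{>G}.
\]
It is $(r-1)$-centered by Lemma \ref{lem:join}, since
\[
(\rk(G)-1)+1+(r-\rk(G)-1)=r-1.
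\]
The value of $s$ is $\mu(M/e)$ if $G=\{e\}$, and $0$ otherwise.

\medskip
\noindent\textbf{Faces with no listed vertex.}
Suppose that $e$ is a coloop. Then $E$ is special, so by \eqref{eq:special} every flat containing $e$ is special. This part is then $\Delta_{\le E-e}$, which is $(r-1)$-centered with $s=0$.

Suppose that $e$ is not a coloop. A flat $G$ is non-special exactly when $G=\cl(G-e)$. Hence $H\mapsto\cl(H)$ is an order isomorphism from the flats of $M\setminus e$ to the non-special flats of $M$, with inverse $G\mapsto G-e$. It sends $E-e$ to $E$, and it sends the closure of $I\subseteq E-e$ in $M\setminus e$ to $\cl(I)$. Renaming $v_{\cl(H)}$ as $v_H$ thus identifies this part with
\[
\Delta\bigl(M\setminus e,\{H\in\overline{\cL}(M\setminus e):\cl(H)\in\cP\}\bigr).
\]
As $M\setminus e$ has rank $r$, induction shows that this is $(r-1)$-centered with $s=\mu(M\setminus e)$.

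\medskip
We conclude that $\Delta$ is $(r-1)$-centered, and it remains to add the values of $s$. If $\{e\}$ is a flat, then $\mu(M/e)$ arises exactly once: from the first case when $\{e\}\notin\cP$, and from the second when $\{e\}\in\cP$. If $\{e\}$ is not a flat, these two cases contribute $0$, which again equals $\mu(M/e)$ because $M/e$ has a loop. The third case contributes $0$ if $e$ is a coloop and $\mu(M\setminus e)$ otherwise. By \eqref{eq:mu}, the total is $\mu(M)$.
\end{proof}

\begin{example}\label{ex:broom}
Let $M$ be the rank $3$ matroid on $\{1,2,3,4\}$ whose only circuit is $234$. Take $\cP=\{14\}$ and write $v=v_{14}$. The maximal faces of $\Delta(M,\cP)$ are $234$, $12$, $13$, $1v$, and $4v$, so the fan is not pure. With $e=4$, the list is $4,v$, and the recursion gives the following intervals and subvarieties.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cc|c|ccc}
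\multicolumn{2}{c|}{first vertex $4$}&first vertex $v$&\multicolumn{3}{c}{no listed vertex}\\ \hline
$[4,234]$&$[4v,4v]$&$[v,1v]$&$[23,23]$&$[3,13]$&$[\emptyset,12]$\\
$\CC^2$&$\CC^*$&$\CC\times\CC^*$&$\CC^*$&$\CC\times\CC^*$&$\CC^2\times\CC^*$
\end{tabular}
\end{center}
Every interval contains a face of size $2$, and $\mu(M)=2$ of the subvarieties are tori.
\end{example}

\section{The vanishing theorem}\label{section:vanishing}

We now combine the two propositions.

\begin{thm}\label{thm:main}
Let $\cP$ be an order filter of proper, non-empty flats in a loopless matroid $M$ of rank $r\ge1$ with $n$ elements, and put $X=X_{\Sigma_{M,\cP}}$.
\begin{enumerate}
\item If $\Gr^W_jH^k(X)\neq0$, then $2k-2r+2\le j\le n-r+k$.
\item The cohomology of $X$ vanishes in degrees above $n+r-2$.
\item The largest weight in $H^\bullet(X)$ is $2n-2$. It occurs only in degree $n+r-2$, and $\dim\Gr^W_{2n-2}H^{n+r-2}(X)=\mu(M)$.
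\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:centered}, we may apply Proposition \ref{prop:weights} with $N=n-1$, $d=r-1$, and $t=n-r$. Put $m=n+r-2-k$. By (W3), $\Gr^W_jH^k(X)$ is dual to $\Gr^W_{2n-2-j}H_c^{t+m}(X)$. If it is non-zero, then
\[
m\le 2n-2-j\le 2m.
\]
The left inequality is $j\le n-r+k$, and the right one is $j\ge2k-2r+2$. This proves (1). Together they force $m\ge0$, which proves (2). They also show that $j\le2n-2$, with equality exactly when $m=0$. In that degree, $H^{n+r-2}(X)$ is dual to $H^t_c(X)$, whose dimension is $\mu(M)>0$. This proves (3).
\end{proof}

\begin{rmk}
The same cuts give an integral statement: $H^k(X;\ZZ)=0$ for $k>n+r-2$, and $H^{n+r-2}(X;\ZZ)\cong\ZZ^{\mu(M)}$. By Poincar\'e duality, it suffices to show that in the proof of Proposition \ref{prop:weights}, the integral Borel--Moore homology of $Y$ vanishes below degree $t$ and is free in degree $t$. This holds for $\CC^a\times(\CC^*)^b$, since $2a+b\ge t$. Under a cut, the vanishing follows from the long exact sequence. The boundary map $H^{BM}_{t+1}(U;\ZZ)\to H^{BM}_t(Z;\ZZ)$ is rationally dual to the zero map in that proof, and its target is free, so it vanishes. Hence $H_t^{BM}(Y;\ZZ)$ is an extension of two free groups, and is free.
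\end{rmk}

\end{document}
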